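\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\otimes_{i=1}^{l}\mathbb{R}^{d_i}}
\newcommand{\ott}{\otimes\cdots\otimes}
\newcommand{\opi}{\otimes_{\pi}\cdots\otimes_{\pi}}
\newcommand{\oep}{\otimes_{\epsilon}\cdots\otimes_{\epsilon}}

\begin{document}
\title{Tensorial Bodies through Supporting Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fern\'andez-Unzueta and Higueras-Monta\~no characterized the unit balls of
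reasonable crossnorms on $\R^{d_1}\ott\R^{d_l}$ by means of their sections, and
showed that the ellipsoids among them are Hilbertian tensor products. We give
short, self-contained proofs of both theorems. They come from one classical
observation: a tensor product of supporting functionals is a supporting
functional.
\end{abstract}
\maketitle

\section{Introduction}

Reasonable crossnorms are the basic objects of the metric theory of tensor
products, which goes back to R.~Schatten and A.~Grothendieck (see \cite{Ryan}).
In finite dimensions they can be studied through their unit balls. Motivated by
quantum information theory, G.~Aubrun and S.~Szarek \cite{AS06,AS17} defined
the projective and injective tensor products $\otimes_\pi$, $\otimes_\epsilon$
of convex bodies. With them, M.~Fern\'andez-Unzueta and
L.~F.~Higueras-Monta\~no \cite{FH} described the unit balls of reasonable
crossnorms when no norms on the factors are prescribed. They named these sets
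\emph{tensorial bodies}. The space of all tensorial bodies was later studied in
\cite{H,HJ}.

The main theorem of \cite{FH}, Theorem 3.2 there, says that a $0$-symmetric
convex body $Q\subset\R^{d_1}\ott\R^{d_l}$ is such a unit ball exactly when
\begin{equation}\label{eq:intro}
Q_1\opi Q_l\subseteq Q\subseteq Q_1\oep Q_l,
\end{equation}
where $Q_1,\ldots,Q_l$ are the sections of $Q$ through a decomposable boundary
point. The result of \cite{FH} with the longest proof is the classification of
the ellipsoids with this property \cite[Theorem 4.2 and Corollary 4.3]{FH}. We
prove both, for any number of factors and all dimensions, in Theorems
\ref{thm:main} and \ref{thm:ell}. Apart from linear algebra, we use only the
correspondence between norms and convex bodies and the existence of supporting
hyperplanes.

\medskip

Let us compare the arguments with the earlier ones. In \cite{FH}, the inclusions
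\eqref{eq:intro} are reached by computing the gauges of $Q$, of its sections and
of all their polars. These are fed into a proposition that rests on three
results about tensor norms: the description of the projective unit ball, the
duality between the projective and injective norms, and their extremality among
reasonable crossnorms. We keep the computation of the sections. It shows that
they are dilates of the unit balls of the factors, with ratios whose product is
$1$. Such dilations leave the definition of a reasonable crossnorm unchanged,
and this ends the proof. Neither the polar gauges nor the three results are
needed. The original argument is not long, so the gain here lies chiefly in what
the proof depends on.

For ellipsoids the method is different and the gain is much larger. The proof in
\cite{FH} treats two factors by a double polarization, applied to the ellipsoid
and to its polar, followed by an inductive lemma on positive definite matrices
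with antisymmetric blocks. A lemma on sections and a second induction then give
the general case. We replace all of this by the fact that an ellipsoid has only
one supporting hyperplane at each boundary point.

The classification can also be deduced from two other results. One is the
formula for the L\"owner ellipsoid of a projective tensor product
\cite[Lemma 1]{AS06}, combined with a comparison of the volumes of the ellipsoid
and its polar. That route depends on John's theorem. The other, and the closest
to our argument, is a recent theorem of M.~A.~Facas Vicente and J.~Vit\'oria
\cite[Theorem 4.2]{FV}: a crossnorm on a tensor product of real Hilbert spaces
is the Hilbert tensor norm if the orthogonal projection onto $e^\perp$ is
contractive for every decomposable unit vector $e$. Its proof obtains rotations
as limits of products of projections and composes them along a spanning tree. We
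use neither result.

Our two lemmas are not new. Lemma \ref{lem:support} is the usual proof that a
reasonable crossnorm is multiplicative on decomposable vectors
\cite[Section 6.1]{Ryan}, with the functional retained in the conclusion. For
two Euclidean factors it appears in \cite[Section 2.1]{FV}, as the contractivity
of the projection onto a decomposable line. Lemma \ref{lem:unique} is the
equality case of the Cauchy--Schwarz inequality. The point of this note is that
they suffice.

\medskip

Subsection 1.1 fixes the notation. Section 2 contains the tensor products of
convex bodies and the lemma on supporting functionals. Tensorial bodies are
characterized in Section 3, and tensorial ellipsoids in Section 4.

We work over $\R$. The proofs of both theorems apply unchanged over
$\mathbb{C}$, with circled convex bodies and with Hermitian scalar products that
are linear in the first variable.

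\subsection{Preliminaries}

The integers $l,d_1,\ldots,d_l\geq1$ are fixed throughout. Vectors of the form
$x^1\ott x^l$, $x^i\in\R^{d_i}$, are called \textbf{decomposable}; they span
$\V$. For linear functionals $f_i$ on $\R^{d_i}$, the linear functional
$f_1\ott f_l$ sends $x^1\ott x^l$ to $f_1(x^1)\cdots f_l(x^l)$.

Let $\|\cdot\|_i$ be a norm on $\R^{d_i}$, with dual norm $\|\cdot\|_i^*$. A norm
$\alpha$ on $\V$ is a \textbf{reasonable crossnorm} for
$\|\cdot\|_1,\ldots,\|\cdot\|_l$ if
\begin{align}
\alpha(x^1\ott x^l)&\leq\|x^1\|_1\cdots\|x^l\|_l,\label{eq:R1}\\
|(f_1\ott f_l)(u)|&\leq\|f_1\|_1^*\cdots\|f_l\|_l^*\,\alpha(u)\label{eq:R2}
\end{align}
for all vectors $x^i$, all linear functionals $f_i$ and all $u\in\V$.

We write $\langle\cdot,\cdot\rangle$ for the standard scalar product of
$\R^{d_i}$ and $B_2^{d_i}$ for its unit ball. The space $\V$ carries the scalar
product given by
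\[
\langle x^1\ott x^l,\,y^1\ott y^l\rangle_H
=\langle x^1,y^1\rangle\cdots\langle x^l,y^l\rangle,
\]
whose unit ball is $B_2^{d_1,\ldots,d_l}$. In each of these spaces, the
\textbf{polar} $C^\circ$ of a set $C$ consists of the vectors whose scalar
product with every point of $C$ has modulus at most $1$. A set and its convex
hull have the same polar.

A \textbf{$0$-symmetric convex body} is a compact convex set $P=-P$ with
nonempty interior. These sets are exactly the closed unit balls of norms. The
norm with unit ball $P$ is the gauge $g_P(x)=\inf\{t>0:x\in tP\}$.

A linear functional $f$ \textbf{supports} a norm $N$ at a vector $x$ if
\[
|f(u)|\leq N(u)\ \text{ for all }u,\qquad\text{and}\qquad f(x)=N(x).
\]
By the supporting hyperplane theorem, a norm on a finite dimensional space has a
supporting functional at every vector. See \cite[Chapter 1]{Schneider} for these
facts.

\section{Tensor products of convex bodies and of supporting functionals}

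Let $P_i\subset\R^{d_i}$, $i=1,\ldots,l$, be $0$-symmetric convex bodies.
Following \cite{AS06,AS17}, their \textbf{projective} and \textbf{injective
tensor products} are
\begin{align*}
P_1\opi P_l&:=\operatorname{conv}\{x^1\ott x^l:x^i\in P_i\},\\
P_1\oep P_l&:=(P_1^\circ\opi P_l^\circ)^\circ
=\{y^1\ott y^l:y^i\in P_i^\circ\}^\circ.
\end{align*}
As $y^i$ runs over $P_i^\circ$, the functional $f_i=\langle\cdot,y^i\rangle$ runs
over the unit ball of the dual of $(\R^{d_i},g_{P_i})$. Moreover,
$f_1\ott f_l=\langle\cdot,y^1\ott y^l\rangle_H$. So the second definition reads
\begin{equation}\label{eq:inj}
P_1\oep P_l=\{u:|(f_1\ott f_l)(u)|\leq1
\text{ whenever }|f_i|\leq g_{P_i}\text{ for all }i\}.
\end{equation}

Both theorems will come from the next lemma. The first theorem uses the value of
the norm, and the second also uses the functional.

\begin{lem}\label{lem:support}
Let $\alpha$ be a reasonable crossnorm for $\|\cdot\|_1,\ldots,\|\cdot\|_l$ and
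let $x=x^1\ott x^l$. Then
\[
\alpha(x)=\|x^1\|_1\cdots\|x^l\|_l.
\]
If each $f_i$ supports $\|\cdot\|_i$ at $x^i$, then $f=f_1\ott f_l$ supports
$\alpha$ at $x$.
\end{lem}

\begin{proof}
Take any supporting functionals $f_i$ as in the statement. By \eqref{eq:R2} we
have $|f|\leq\alpha$. Together with \eqref{eq:R1}, this gives
\[
\|x^1\|_1\cdots\|x^l\|_l=f(x)\leq\alpha(x)\leq\|x^1\|_1\cdots\|x^l\|_l.\qedhere
\]
\end{proof}

\section{Tensorial bodies}

When the norms on the factors are given, the two inclusions in \eqref{eq:intro}
are restatements of the two inequalities \eqref{eq:R1} and \eqref{eq:R2}. This
is the equivalence in \cite[Proposition 3.1]{FH}, which can be read off from the
definitions.

\begin{prop}\label{prop:dict}
Let $Q\subset\V$ and $P_i\subset\R^{d_i}$, $i=1,\ldots,l$, be $0$-symmetric
convex bodies. The norm $g_Q$ is a reasonable crossnorm for
$g_{P_1},\ldots,g_{P_l}$ exactly when
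\begin{equation}\label{eq:sandwich}
P_1\opi P_l\subseteq Q\subseteq P_1\oep P_l.
\end{equation}
\end{prop}

\begin{proof}
By homogeneity, \eqref{eq:R1} says that $x^1\ott x^l\in Q$ whenever all
$x^i\in P_i$. Since $Q$ is convex, this is the first inclusion. Likewise,
\eqref{eq:R2} says that $|f_1\ott f_l|\leq1$ on $Q$ whenever all
$|f_i|\leq g_{P_i}$. By \eqref{eq:inj}, this is the second inclusion.
\end{proof}

Now let only $Q$ be given. For a tuple $\mathbf a=(a^1,\ldots,a^l)$ of nonzero
vectors $a^i\in\R^{d_i}$, consider the injective linear maps
\[
J_i:\R^{d_i}\to\otimes_{j=1}^l\R^{d_j},\qquad
J_ix=a^1\ott a^{i-1}\otimes x\otimes a^{i+1}\ott a^l.
\]
The \textbf{sections} of $Q$ at $\mathbf a$ are the sets
$Q_i^{\mathbf a}:=J_i^{-1}(Q)$. Each is a $0$-symmetric convex body, being the
unit ball of the norm $g_Q\circ J_i$.

\begin{thm}[{\cite[Theorem 3.2]{FH}}]\label{thm:main}
For a $0$-symmetric convex body $Q\subset\V$, the following are equivalent.
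\begin{enumerate}
\item There are norms $\|\cdot\|_i$ on $\R^{d_i}$, $i=1,\ldots,l$, for which $Q$
is the closed unit ball of a reasonable crossnorm.
\item For every $\mathbf a$ with $a^1\ott a^l\in\partial Q$,
\begin{equation}\label{eq:main}
Q_1^{\mathbf a}\opi Q_l^{\mathbf a}\subseteq Q\subseteq
Q_1^{\mathbf a}\oep Q_l^{\mathbf a}.
\end{equation}
\item The inclusions \eqref{eq:main} hold for some $\mathbf a$ with
$a^1\ott a^l\in\partial Q$.
\end{enumerate}
Moreover, for any norms as in {\rm(1)} and any $a^1\ott a^l\in\partial Q$,
\begin{equation}\label{eq:sections}
Q_i^{\mathbf a}=\|a^i\|_i\,B_{(\R^{d_i},\|\cdot\|_i)},\qquad i=1,\ldots,l,
\end{equation}
where $B$ stands for the closed unit ball.
\end{thm}

\begin{proof}
Assume (1). Let $a^1\ott a^l\in\partial Q$ and put $t_i=\|a^i\|_i$. Lemma
\ref{lem:support} gives
\[
t_1\cdots t_l=1\qquad\text{and}\qquad
g_Q(J_ix)=\|x\|_i\prod_{j\neq i}t_j=\frac{\|x\|_i}{t_i}.
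\]
Thus $Q_i^{\mathbf a}$ is the unit ball of $\|\cdot\|_i/t_i$, which is
\eqref{eq:sections}. Replacing each $\|\cdot\|_i$ by $\|\cdot\|_i/t_i$ divides
the right side of \eqref{eq:R1}, and multiplies the right side of
\eqref{eq:R2}, by $t_1\cdots t_l=1$. So $g_Q$ is a reasonable crossnorm for the
new norms too, and by Proposition \ref{prop:dict} this is \eqref{eq:main}.

Condition (2) implies (3) because every nonzero decomposable vector has a
multiple in $\partial Q$. Condition (3) implies (1) by Proposition
\ref{prop:dict}.
\end{proof}

\begin{defn}[\cite{FH}]
A $0$-symmetric convex body $Q$ that satisfies the conditions of Theorem
\ref{thm:main} is a \textbf{tensorial body}. It is tensorial \textbf{with
respect to} $P_1,\ldots,P_l$ if \eqref{eq:sandwich} holds.
\end{defn}

The uniqueness of the factors \cite[Proposition 3.6]{FH} requires no further
computation.

\begin{cor}
If $Q$ is tensorial with respect to both $P_1,\ldots,P_l$ and $R_1,\ldots,R_l$,
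then $P_i=\lambda_iR_i$ for some $\lambda_i>0$ with
$\lambda_1\cdots\lambda_l=1$.
\end{cor}

\begin{proof}
Fix $a^1\ott a^l\in\partial Q$. By \eqref{eq:sections},
$g_{P_i}(a^i)P_i=Q_i^{\mathbf a}=g_{R_i}(a^i)R_i$. By Lemma \ref{lem:support},
$\prod_ig_{P_i}(a^i)=\prod_ig_{R_i}(a^i)=1$.
\end{proof}

\section{Tensorial ellipsoids}

By an \textbf{ellipsoid} we mean the image of the Euclidean ball under a linear
isomorphism. Equivalently, an ellipsoid $\E$ is the unit ball of a scalar
product, which we denote by $\langle\cdot,\cdot\rangle_\E$.

\begin{defn}[\cite{AS06,FH}]
A \textbf{tensorial ellipsoid} is a tensorial body that is an ellipsoid. The
\textbf{Hilbertian tensor product} of ellipsoids $\E_i=T_i(B_2^{d_i})$ is
\[
\E_1\otimes_2\cdots\otimes_2\E_l:=(T_1\ott T_l)(B_2^{d_1,\ldots,d_l}).
\]
\end{defn}

We compute the scalar product of a tensorial ellipsoid directly.

\begin{thm}\label{thm:ell}
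Let $\E\subset\V$ be an ellipsoid that is tensorial with respect to
$P_1,\ldots,P_l$. Then every $P_i$ is an ellipsoid, and for all
$x^i,y^i\in\R^{d_i}$,
\begin{equation}\label{eq:product}
\langle x^1\ott x^l,\,y^1\ott y^l\rangle_\E
=\langle x^1,y^1\rangle_{P_1}\cdots\langle x^l,y^l\rangle_{P_l}.
\end{equation}
\end{thm}

Before the proof, we check that this contains the two statements of \cite{FH}.

\begin{cor}[{\cite[Corollary 4.3 and Theorem 4.2]{FH}}]\label{cor:ell}
Every tensorial ellipsoid is a Hilbertian tensor product of ellipsoids. If an
ellipsoid $\E$ satisfies
\begin{equation}\label{eq:eucl}
B_2^{d_1}\opi B_2^{d_l}\subseteq\E\subseteq B_2^{d_1}\oep B_2^{d_l},
\end{equation}
then $\E=B_2^{d_1,\ldots,d_l}$.
\end{cor}

\begin{proof}
In Theorem \ref{thm:ell}, write $P_i=T_i(B_2^{d_i})$ and let $T$ be the
isomorphism $T_1\ott T_l$. By \eqref{eq:product},
$\langle Tu,Tv\rangle_\E=\langle u,v\rangle_H$ for decomposable $u,v$, and hence
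for all $u,v$. Therefore $\E=T(B_2^{d_1,\ldots,d_l})$. Under \eqref{eq:eucl},
every $T_i$ can be taken to be the identity.
\end{proof}

\begin{lem}\label{lem:unique}
If $\E$ is an ellipsoid and $g_\E(y)=1$, then $\langle\cdot,y\rangle_\E$ is the
unique functional that supports $g_\E$ at $y$.
\end{lem}

\begin{proof}
It is a supporting functional by the Cauchy--Schwarz inequality. If
$\langle\cdot,z\rangle_\E$ is another, then $g_\E(z)\leq1$ and
$\langle y,z\rangle_\E=1$. Hence $g_\E(z-y)^2=g_\E(z)^2-2+1\leq0$, so $z=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ell}]
By \eqref{eq:sections}, $P_i$ is a dilate of a section $J_i^{-1}(\E)$. This
section is the unit ball of the scalar product
$\langle J_i\,\cdot,J_i\,\cdot\rangle_\E$, so $P_i$ is an ellipsoid.

By homogeneity, it suffices to prove \eqref{eq:product} when $g_{P_i}(y^i)=1$
for all $i$. Then $\langle\cdot,y^i\rangle_{P_i}$ supports $g_{P_i}$ at $y^i$.
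By Lemma \ref{lem:support}, the vector $y=y^1\ott y^l$ satisfies $g_\E(y)=1$, and
\[
\langle\cdot,y^1\rangle_{P_1}\ott\langle\cdot,y^l\rangle_{P_l}
\]
supports $g_\E$ at $y$. By Lemma \ref{lem:unique}, this functional equals
$\langle\cdot,y\rangle_\E$. Evaluating at $x^1\ott x^l$ gives
\eqref{eq:product}.
\end{proof}

\begin{rem}
Over $\R$, the values of $g_\E$ on decomposable vectors do not determine an
ellipsoid $\E$. Identify $\R^2\otimes\R^2$ with the $2\times2$ matrices. Since
$|\det u|\leq\frac12\langle u,u\rangle_H$, the quadratic form
$\langle u,u\rangle_H+\det u$ is positive definite. It agrees with
$\langle u,u\rangle_H$ on decomposable vectors, but not everywhere. Terms of
this kind are the antisymmetric blocks that survive polarization in \cite{FH}.
They do not arise above because Lemma \ref{lem:support} provides the tangent
hyperplane at a decomposable point, as well as the point itself.
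\end{rem}

\end{document}
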